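# On the Linearization of General Three-Point Schemes for Second-Order Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorodnitsyn [*SIGMA* 2 (2006), 065] linearized five invariant second-order ODEs, with one chosen difference scheme for each, by non-point transformations of the equation and the mesh. We solve this problem for all equations and all consistent three-point schemes. Explicit transformations are given for every nonlinear entry of Lie's list with at least two symmetries, including both classes with an arbitrary function. With no symmetry at all, every scheme is locally linearized, together with its mesh, by a two-point transformation that is smooth up to zero step. Smoothness cannot be replaced by analyticity. We also give necessary and sufficient conditions under which the continuous limit of the linearization can be a true contact transformation.

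## 1 Introduction

Lie classified second-order ordinary differential equations (ODEs) by their point symmetries [4]. Dorodnitsyn, Kozlov and Winternitz did the same for three-point difference schemes [2] and developed a Lagrangian method for integrating them [3]. Point transformations cannot connect the nonlinear entries of these lists with linear ones.

In [1] Dorodnitsyn showed that non-point transformations can. He treated three equations with three symmetries and the equations $y''=y^n$ and $y''=y^{-1}$. For each he took one invariant scheme and mapped it to a linear equation on a regular mesh. That paper sets aside the fourth equation with three symmetries, and it doubts that a whole class with two symmetries can be linearized. It also points out that its transformations are contact ones only on solutions. It gives no criterion for deciding which schemes are linearizable.

For ODEs, Lie proved that all second-order equations are locally contact equivalent [5], and many explicit non-point linearizations are known [6]. For schemes, Levi, Thomova and Winternitz [7] proved that Lie groups of contact transformations defined off the solutions reduce to point transformations. With Scimiterna they then allowed transformations defined only on solutions, and found such symmetries for a third-order scheme [8]. Our transformations are understood in this second sense. We have not found a difference version of Lie's equivalence theorem in the literature.

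We use the stencil $(x_-,y_-),(x,y),(x_+,y_+)$ and the notation
$$h_+=x_+-x,\qquad h_-=x-x_-,\qquad y_x=\frac{y_+-y}{h_+},\qquad y_{\bar x}=\frac{y-y_-}{h_-}.$$
Two neighbouring points are described by $(x,y,p,h)$, where $p=y_x$ and $h=h_+$. At $h=0$ the variable $p$ stands for $y'$. A scheme consists of a difference equation and a mesh equation. We call it *consistent* if, solved for the next point, it gives a shift
$$S:\ (x,y,p,h)\mapsto(x+h,\ y+hp,\ p+h\hat f,\ h+h^2\hat M),\tag{1}$$
where $\hat f$ and $\hat M$ are smooth ($C^\infty$) for small $h\ge0$. Let $f$ and $M$ be their values at $h=0$. Then the scheme approximates
$$y''=f(x,y,y')\quad\text{on a mesh}\quad h_+=h_-+Mh_-^2+O(h_-^3).\tag{2}$$
We write $D=\partial_x+p\partial_y+f\partial_p$.

The new variables are $t,u$, with steps $\tau_\pm$. A *linear scheme on a regular mesh* is
$$\tau_+=\tau_-=\tau,\qquad u_{t\bar t}\equiv\frac{u_t-u_{\bar t}}{\tau}=a\,u_{\bar t}+b\,u+c,\tag{3}$$
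where $a,b,c$ are smooth functions of $t,\tau$. A *two-point transformation* is a local diffeomorphism $(x,y,p,h)\mapsto(t,u,u_t,\tau_+)$ of half-spaces, smooth up to $h=0$, that conjugates the shifts of two schemes. Its *limit* is its restriction to $h=0$. The limit is *contact* if it takes $\omega=dy-p\,dx$ to a multiple of $du-u'dt$.

Sections 2 and 3 give explicit formulas for Lie's list, taken as in [1]. The main results are in Sections 4 and 5. Theorem 3 classifies all consistent schemes under two-point transformations and shows that each is linearizable. Theorem 4 decides when the linearization can have a contact limit. Section 6 applies this criterion to Newton's equation.

## 2 Example 1: ODEs with a 2-dimensional symmetry group

Two linearly connected operators lead to an equation that is linear after a point transformation. The remaining two classes of Lie's list are
$$\text{(a)}\quad y''=F(y'),\qquad X_1=\partial_x,\quad X_2=\partial_y;$$
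$$\text{(b)}\quad y''=\frac{F(y')}{x},\qquad X_1=\partial_y,\quad X_2=x\partial_x+y\partial_y.$$
The function $F$ is arbitrary. We work where $F\neq0$, and in case (b) where $x>0$. The classical Legendre transformation $t=y'$, $u=xy'-y$, $u'=x$ turns these equations into $u''=1/F(t)$ and $u''=u'/F(t)$.

Its difference version is the duality between the vertices and the sides of a polygon:
$$t=y_x,\qquad u=xy_x-y.\tag{4}$$
Since $u_-=x_-y_{\bar x}-y_-=xy_{\bar x}-y$, we have $u-u_-=x(t-t_-)$. Hence the inverse is also a two-point formula:
$$x=u_{\bar t},\qquad y=tu_{\bar t}-u.\tag{5}$$

**Theorem 1.** *Transformation (4) maps every consistent invariant scheme for (a) or (b) to a linear equation, namely*
$$\text{(a)}\quad u_t-u_{\bar t}=\tau_+H(t,\tau_+),\qquad\qquad\text{(b)}\quad u_t-u_{\bar t}=\tau_+H(t,\tau_+)\,u_{\bar t},$$
*where $H(t,0)=1/F(t)$. The new mesh equation does not contain $u$.*

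*Proof.* The invariants of two points are $p$ and $\sigma$, where $\sigma=h$ in case (a) and $\sigma=h/x$ in case (b). The shift commutes with the group, so
$$p\circ S=p+\sigma\hat F(p,\sigma),\qquad\sigma\circ S=\sigma+\sigma^2N(p,\sigma),\qquad\hat F(p,0)=F(p).$$
The first relation says $\tau_+=\sigma\hat F(t,\sigma)$. Since $F\ne0$, it can be solved as $\sigma=\tau_+H(t,\tau_+)$. The second relation then gives the next step of the $t$-mesh in terms of $t$ and $\tau_+$ alone. By (5), $u_t-u_{\bar t}=x_+-x$. This equals $\sigma$ in case (a) and $\sigma u_{\bar t}$ in case (b). ∎

The operators $\partial_x$, $\partial_y$, $x\partial_x+y\partial_y$ become $t\partial_u$, $-\partial_u$, $u\partial_u$. Thus both symmetries survive as point symmetries.

For every $F$ there is an invariant scheme whose new mesh is regular:
$$\text{(a)}\quad y_x-y_{\bar x}=h_+F(y_x)=h_-F(y_{\bar x}),$$
$$\text{(b)}\quad y_x-y_{\bar x}=F(y_x)\ln\frac{x_+}{x}=F(y_{\bar x})\ln\frac{x}{x_-}.$$
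The middle expression equals $\tau_-$. By the shifted last equality it also equals $\tau_+$. So (4) gives $\tau_+=\tau_-$, together with $u_{t\bar t}=1/F(t)$ in case (a) and $u_t=e^{\tau/F(t)}u_{\bar t}$ in case (b).

Constant coefficients can be obtained by extending Examples 2 and 3 of [1]. Let $Q'=1/F$ and $Q>0$. Put $v=x$ in case (a) and $v=\ln x$ in case (b), so that the ODE reads $dQ(y')/dv=1$. Consider the invariant scheme
$$Q(y_x)-Q(y_{\bar x})=\frac{v_+-v_-}{2},\qquad\frac{v_+-v}{Q(y_x)}=\frac{v-v_-}{Q(y_{\bar x})}.$$
With $\tau_+=(v_+-v)/Q(y_x)$ it becomes $\tau_+=\tau_-$, $v_{t\bar t}=\tfrac12(v_t+v_{\bar t})$.

## 3 Example 2: ODEs with a 3-dimensional symmetry group

The table lists the four equations. For each it gives the invariant $\varepsilon$ of two points and a new dependent variable $u$. We put $w=1/(x-y)$.

| | ODE | $\varepsilon$ | $u$ |
|---|---|---|---|
| (i) | $y''=y^{-3}$ | $h/(yy_+)$ | $1/y$ |
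| (ii) | $y''=(y')^{(k-2)/(k-1)}$ | $h\,y_x^{-1/(k-1)}$ | $x$ |
| (iii) | $y''=e^{-y'}$ | $h\,e^{-y_x}$ | $x$ |
| (iv) | $y''=-2w\left(y'+C(y')^{3/2}+(y')^2\right)$ | $h\sqrt{y_x\,w\,w_+}$ | $(w_+-w)/\varepsilon$ |

The operators are:

- (i) $\partial_x,\ \ 2x\partial_x+y\partial_y,\ \ x^2\partial_x+xy\partial_y$;
- (ii) $\partial_x,\ \ \partial_y,\ \ x\partial_x+ky\partial_y$;
- (iii) $\partial_x,\ \ \partial_y,\ \ x\partial_x+(x+y)\partial_y$;
- (iv) $\partial_x+\partial_y,\ \ x\partial_x+y\partial_y,\ \ x^2\partial_x+y^2\partial_y$.

We take $y>0$ in (i), $y'>0$ in (ii) and (iv), and $x>y$ in (iv). In each case the first two operators form an algebra of Section 2. So Theorem 1 applies, at generic points, to every consistent invariant scheme.

Equation (iv) is the one omitted in [1]. Put $\alpha=w\sqrt{y'}$, $\beta=w/\sqrt{y'}$ and $dt=\alpha\,dx$. Differentiation gives
$$\frac{dw}{dt}=\alpha-\beta,\qquad\frac{d\alpha}{dt}=-2w-C\alpha,\qquad\frac{d\beta}{dt}=2w+C\beta.$$
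Hence the transformation
$$u=\frac{y'-1}{(x-y)\sqrt{y'}},\qquad dt=\frac{\sqrt{y'}}{x-y}\,dx$$
takes (iv) to $u''=(C^2-4)u$. Here $u'=-4w-C(\alpha+\beta)$. The ratio $u/u'$ is a nonconstant function of $y'$, so $u$ and $u'$ are independent at generic points.

We now turn to the schemes. As in [1], the variable $t$ is defined through its steps.

**Theorem 2.** *Take any consistent invariant scheme for one of the equations (i)–(iv) whose mesh equation is $\varepsilon\circ S=\varepsilon$. Put $\tau_+=\varepsilon$ and take $u$ from the table. Then the mesh becomes regular, and*
$$u_{t\bar t}=b(\tau)\,u\quad\text{for (i), (iv)},\qquad u_{t\bar t}=a(\tau)\,u_{\bar t}\quad\text{for (ii), (iii)}.$$
*The coefficients are smooth. Their values at $\tau=0$ are $-1$, $1/(k-1)$, $1$, $C^2-4$ for (i), (ii), (iii), (iv) respectively.*

*Proof.* We use the idea of discrete moving frames [9]. Each group acts locally simply transitively on the space $(x,y,p)$. It therefore acts in the same way on each level set of $\varepsilon$, for small $\varepsilon$.

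The shift preserves $\varepsilon$, so $Sm=\gamma(m)\,m$ for a unique group element $\gamma(m)$ near the identity. This element is smooth in $m$ and equals the identity at $h=0$. Invariance of the scheme gives $\gamma(gm)=g\,\gamma(m)\,g^{-1}$. This has two consequences. First, $\gamma$ is constant along each solution, and it maps each point $(x,y)$ of the solution to the next one. Second, conjugation-invariant functions of $\gamma$ depend only on $\varepsilon=\tau$.

In case (i), the group $SL(2)$ acts linearly on the vector $(1/y,\,x/y)$. The Cayley–Hamilton theorem gives $u_++u_-=(\operatorname{tr}\gamma)\,u$.

In cases (ii) and (iii), $\gamma$ acts on $x$ by $x\mapsto\lambda x+\text{const}$, where $\lambda=\lambda(\tau)=1+O(\tau)$. Hence $u_t=\lambda u_{\bar t}$.

In case (iv), $SL(2)$ applies the same linear-fractional map to $x$ and $y$. The coefficients of the polynomial $(\xi-x)(\xi-y)/(x-y)$ in $\xi$ transform by the three-dimensional representation, and $w$ is the leading coefficient. In this representation $\gamma$ has eigenvalues $\mu^2,1,\mu^{-2}$, where $\mu+\mu^{-1}=\operatorname{tr}\gamma$. Taking the difference $w_+-w$ removes the eigenvalue $1$. So $u_++u_-=\left((\operatorname{tr}\gamma)^2-2\right)u$.

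Since $\operatorname{tr}\gamma=2+O(\tau^2)$, the coefficients are smooth in all cases. Their values at $\tau=0$ follow from the continuous limit. ∎

## 4 General case: ODE with no assumed symmetry

Now let the equation (2) and the scheme (1) be arbitrary. For a smooth function $\varphi(x,y,p,h)$ with value $\varphi_0$ at $h=0$, Taylor's formula gives
$$\varphi\circ S-\varphi=h\,D\varphi_0+O(h^2),\qquad\varphi\circ S^2-2\varphi\circ S+\varphi=h^2(D^2\varphi_0+MD\varphi_0)+O(h^3).\tag{6}$$
We call a function $s(x,y,p)$ a *mesh parameter* if
$$Ds>0,\qquad D^2s+M\,Ds=0.$$
Along each solution it is unique up to an increasing affine change. It is the part of the mesh equation that survives in the continuous limit.

**Theorem 3.**

*(a) Near any compact segment of a solution of the ODE, and for small $h\geq0$, every consistent scheme is mapped by a two-point transformation to*
$$\tau_+=\tau_-,\qquad u_{t\bar t}=0.$$

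*(b) Let two consistent schemes be given. A local diffeomorphism of their spaces $(x,y,y')$ is the limit of a two-point transformation between them if and only if it takes first integrals of the ODE to first integrals, and mesh parameters to mesh parameters.*

The proof uses a formal solution followed by a flat correction. Marvizi and Melrose [10] and Glutsyuk [11] used this method for billiard-like maps of the plane.

**Lemma.** *Let $r(x,y,p,h)$ and $\varphi_0(x,y,p)$ be smooth near a compact solution segment, with $D\varphi_0=r|_{h=0}$. Then the equation $\varphi\circ S-\varphi=hr$ has a solution near the segment that is smooth for small $h\ge0$ and equals $\varphi_0$ at $h=0$.*

*Proof.* First we seek a formal solution $\sum h^k\varphi_k(x,y,p)$. By (1),
$$(h^k\varphi_k)\circ S-h^k\varphi_k=h^{k+1}(D\varphi_k+kM\varphi_k)+O(h^{k+2}).$$
So each $\varphi_k$ with $k\ge1$ must satisfy $D\varphi_k+kM\varphi_k=R_k$, where $R_k$ is determined by $r$ and the preceding terms. These equations are solved by quadratures in a fixed tube of solutions around the segment. Borel's lemma gives a smooth function $\varphi^*$ with this Taylor series. The residual $R=hr-(\varphi^*\circ S-\varphi^*)$ is flat at $h=0$, that is, it vanishes there with all its derivatives.

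Next, take a function $\chi(x,y,p)$ with compact support in the tube, equal to $1$ near the segment. Multiply the increments of $y$, $p$ and $h$ in (1) by $\chi$. The resulting map $\tilde S$ is defined for all $x,y,p$ and small $h$. Put
$$\psi=-\sum_{j\ge0}(\chi R)\circ\tilde S^{\,j},\qquad h>0.\tag{7}$$
Let the support of $\chi$ lie in $|x|\le L$, and start an orbit of $\tilde S$ in this strip. Along the orbit,
$$|\ln h_{j+1}-\ln h_j|\le Kh_j=K(x_{j+1}-x_j),$$
and $h_j$ is constant once $x_j>L$. Hence all $h_j$ lie within a fixed factor of $h$. Only $O(1/h)$ terms of (7) are nonzero. Thus $\psi$ is smooth for $h>0$, and $\psi\circ\tilde S-\psi=\chi R$.

It remains to prove that $\psi$ is flat. We use the coordinates $(x,y,p,\ln h)$. In them, every derivative of $\tilde S-\mathrm{id}$ is $O(h)$. Let $n_{k,j}$ be the norm of the $k$-th derivative of $\tilde S^j$. The chain rule gives
$$n_{k,j+1}\le(1+Kh)\,n_{k,j}+h\,\Pi_k(n_{1,j},\dots,n_{k-1,j}),$$
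where $\Pi_k$ is a polynomial and $\Pi_1=0$. By induction on $k$, the numbers $n_{k,j}$ are uniformly bounded for $j=O(1/h)$.

Every derivative of $\chi R$ is $O(h^N)$ for every $N$. The same is therefore true of $\psi$, both in these coordinates and in the original ones. So $\psi$ extends smoothly by zero to $h=0$, and $\varphi=\varphi^*+\psi$ is the required solution. ∎

*Proof of Theorem 3.* Choose a mesh parameter $s$ and two independent first integrals $A_0,B_0$ of the ODE. By the Lemma we can solve, in turn,
$$\lambda\circ S-\lambda=-\ln(1+h\hat M),\qquad\lambda|_{h=0}=\ln Ds,$$
$$t\circ S-t=he^{\lambda},\qquad t|_{h=0}=s,$$
$$A\circ S=A,\qquad B\circ S=B,\qquad(A,B)|_{h=0}=(A_0,B_0).$$
The condition of the Lemma for the first equation is $D\ln Ds=-M$, which holds by the definition of $s$.

The function $\tau=he^\lambda$ satisfies $\tau\circ S=\tau$. The functions $(t,A,B,\tau)$ are coordinates for small $h\ge0$, and in them
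$$S:\ (t,A,B,\tau)\mapsto(t+\tau,A,B,\tau).\tag{8}$$
Setting $u=A+Bt$ gives $u_t=B$ and proves (a).

Suppose that a diffeomorphism satisfies the condition in (b). Choose $s,A_0,B_0$ for the second scheme and use their pull-backs for the first. Equating the two coordinate systems (8) gives a two-point transformation with the prescribed limit.

Conversely, (6) and (8) show that first integrals of the ODE are exactly the limits of functions with zero first difference. Likewise, mesh parameters are exactly the increasing limits of functions with zero second difference. A two-point transformation preserves both properties. ∎

In particular, every consistent scheme has a local nonlinear superposition principle: solutions with the same $t$-mesh are added in the variable $u$.

The transformation in (a) cannot always be analytic at $h=0$, even for a polynomial scheme. Consider
$$y_x=y_{\bar x},\qquad h_+=h_-+h_-^2.$$
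If the coordinates (8) were analytic, $S$ would be the time-one map of the analytic field $\tau\partial_t$. The Taylor coefficients in $h$ of its time-$\sigma$ map are polynomials in $\sigma$. For integer $\sigma$, the $h$-component of this map is an iterate of $h+h^2$. Hence all the formal fractional iterates of $h+h^2$ would converge. But by the theorem of Szekeres and Baker [12, 13], a rational function $h+h^2+\cdots$ has this property only if it equals $h/(1-h)$.

## 5 General case: transformations with a contact limit

Every second-order ODE is contact equivalent to a linear one, but by Theorem 3 the transformation of a scheme must also respect mesh parameters. This produces an obstruction. Put
$$\Omega=f_y+\tfrac14f_p^2-\tfrac12Df_p-\tfrac12DM-\tfrac14M^2.\tag{9}$$
Where $\Omega\neq0$, put
$$J=\frac{D\Omega+2M\Omega}{|\Omega|^{3/2}},\qquad J_1=\frac{DJ}{|\Omega|^{1/2}}.\tag{10}$$
Where also $DJ\ne0$, put
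$$\hat\omega=\frac1{DJ}\left[dp-f\,dx-\frac12\Big(f_p-\frac{D^2J}{DJ}\Big)\omega\right],$$
and define a 1-form $\rho$ by the linear algebraic equations
$$d\omega=dJ\wedge\hat\omega+\rho\wedge\omega,\qquad(d\hat\omega-\rho\wedge\hat\omega)\wedge dJ=0.\tag{11}$$
The first equation fixes $\rho$ modulo $\omega$, and the second fixes the remaining coefficient.

We call a point $(x,y,p)$ *regular* if $\Omega\equiv0$ near it, or if $\Omega\ne0$ and $DJ$ is either nonzero or identically zero near it. Regular points form an open dense set.

**Theorem 4.** *For a consistent scheme, the following local properties are equivalent.*

1. *The scheme is mapped to a linear scheme (3) by a two-point transformation with a contact limit.*
2. *The ODE has a 2-dimensional algebra of contact symmetries that takes mesh parameters to mesh parameters and acts transitively on the solutions.*

*At a regular point they are also equivalent to the following.*

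3. *Either $\Omega\equiv0$, or $J$ is constant, or*
$$DJ\neq0,\qquad dJ\wedge dJ_1=0,\qquad d\rho=0.$$

*At a regular point, the coefficients in (3) can be made independent of $t$ if and only if $D\Omega+2M\Omega\equiv0$.*

*Proof.* **Step 1: invariants.** Let $t(x,y,p)$ be any function with $Dt>0$, and let $A,B$ be independent first integrals. In this proof a subscript $t$ denotes the derivative along solutions.

In the coordinates $(t,A,B)$ we have $\omega=q_1dA+q_2dB$. The Wronskian of $q_1,q_2$ with respect to $t$ is nonzero, because $\omega$ is a contact form. Rescale $\omega$ to a form $\vartheta$ whose Wronskian is constant along solutions. This form is unique up to a factor depending on $A,B$, and it satisfies
$$\vartheta_{tt}=P^{(t)}\vartheta$$
for a well-defined function $P^{(t)}$. Define $M^{(t)}$ by $s_{tt}+M^{(t)}s_t=0$, where $s$ is any mesh parameter. Both functions are preserved by contact transformations that respect solutions, mesh parameters and $t$.

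For $t=x$, the Lie derivatives of $\omega$ are
$$L_D\omega=dp-f\,dx,\qquad L_D^2\omega=f_pL_D\omega+f_y\omega.\tag{12}$$
Removing the first-derivative term gives $P^{(x)}=f_y+\frac14f_p^2-\frac12Df_p$. Also $M^{(x)}=M$.

Put $r=s_t^{-1/2}$, so that $r_t=\frac12M^{(t)}r$. Changing the independent variable in $\varphi_{tt}=P^{(t)}\varphi$ from $t$ to $s$ gives $s_t^2P^{(s)}=P^{(t)}-r_{tt}/r$. Hence
$$\Omega^{(t)}:=P^{(t)}-\tfrac12M^{(t)}_t-\tfrac14\big(M^{(t)}\big)^2=s_t^2P^{(s)}.\tag{13}$$
It follows that $\Omega^{(t)}=\Omega/(Dt)^2$, and that for every choice of $t$
$$J=\frac{\Omega^{(t)}_t+2M^{(t)}\Omega^{(t)}}{|\Omega^{(t)}|^{3/2}},\qquad J_1=\frac{J_t}{|\Omega^{(t)}|^{1/2}}.\tag{14}$$

**Step 2: a reformulation.** We claim that property 1 holds if and only if some $t$ satisfies two conditions.

- **(A)** $P^{(t)}$ and $M^{(t)}$ are functions of $t$ alone.

Under (A), let $\varphi_1,\varphi_2$ be independent solutions of $\varphi''=P^{(t)}\varphi$. Then $\vartheta=\varphi_1(t)\theta_1+\varphi_2(t)\theta_2$, where $\theta_1,\theta_2$ are independent 1-forms in $A,B$.

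- **(B)** The forms $\theta_1,\theta_2$ have a common integrating factor.

Both conditions are unaffected by replacing $t$ with a function of $t$. Both hold for the limit of (3), so they are necessary.

Conversely, under (A) and (B) we may choose $A,B$ so that $\vartheta$ is proportional to $\varphi_1dA+\varphi_2dB$. Put $u=A\varphi_1+B\varphi_2$ and $u'=A\varphi_1'+B\varphi_2'$. Then $du-u'dt$ is proportional to $\omega$, and the ODE becomes $u''=P^{(t)}u$. A change $t\mapsto s(t)$ with $s''+M^{(t)}s'=0$ keeps the equation linear and makes the independent variable a mesh parameter. Theorem 3(b) now gives property 1.

There is a unique 1-form $\rho_0$ in $A,B$ with $d\theta_i=\rho_0\wedge\theta_i$ for $i=1,2$. Condition (B) means $d\rho_0=0$. This is the vanishing of the Blaschke curvature of the web $\theta_1,\theta_2,\theta_1+\theta_2$ [14].

**Step 3: equivalence of 1 and 2.** A linear ODE admits $\eta(t)\partial_u$ for every solution $\eta$ of its homogeneous part. These operators give property 2.

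Conversely, assume property 2, and let $t$ be an invariant of the algebra with $Dt>0$. Then $P^{(t)}$ and $M^{(t)}$ are invariants, so (A) holds.

The group multiplies $\theta_1$ and $\theta_2$ by a common factor. Normalize $\vartheta$ so that $\theta_1\wedge\theta_2$ is an invariant area form on the space of solutions. Then each $\theta_i$ is invariant, and $d\theta_i=c_i\,\theta_1\wedge\theta_2$ with constants $c_i$. Hence $\rho_0=c_2\theta_1-c_1\theta_2$ and $d\rho_0=0$.

**Step 4: $\Omega\ne0$ and $J$ not constant.** Under (A), formulas (13) and (14) show that $J$ and $J_1$ are functions of $t$. At a regular point it is therefore necessary that $DJ\neq0$ and $dJ\wedge dJ_1=0$, and we may take $t=\pm J$.

Conversely, assume these two conditions and take $t=\pm J$. By (14), $|\Omega^{(t)}|=J_1^{-2}$ is a function of $t$. Then so is $M^{(t)}$, by (14), and so is $P^{(t)}$, by (13). Thus (A) holds.

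To test (B), take the sign $+$; the other sign changes only the signs of $dt$ and $\vartheta_t$. Write $\vartheta=\Lambda\omega$. By (12), the normalization of the Wronskian gives $D\ln|\Lambda|=-\frac12(f_p-D^2J/DJ)$. Hence $\vartheta_t=\Lambda\hat\omega$. Differentiating $\vartheta=\varphi_1\theta_1+\varphi_2\theta_2$ gives
$$d\vartheta=dt\wedge\vartheta_t+\rho_0\wedge\vartheta,\qquad d\vartheta_t=P^{(t)}dt\wedge\vartheta+\rho_0\wedge\vartheta_t.$$
Comparison with (11) shows that $\rho=\rho_0-d\ln|\Lambda|$. So (B) is equivalent to $d\rho=0$.

**Step 5: $\Omega\equiv0$ or $J$ constant.** If $\Omega\equiv0$, take $t=s$; then $P^{(t)}=M^{(t)}=0$. Otherwise take $Dt=|\Omega|^{1/2}$ and put $\delta=\operatorname{sign}\Omega$. Then (13) and (14) give
$$M^{(t)}=\tfrac12\delta J,\qquad P^{(t)}=\delta+\tfrac1{16}J^2.$$
In both cases (A) holds with constant coefficients. It remains valid when we add a first integral to $t$, and we use this freedom to obtain (B).

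- If $P^{(t)}=\nu^2>0$, choose an integrating factor for each $\theta_i$ separately. Then $\vartheta=a_1e^{\nu t}dA+a_2e^{-\nu t}dB$ with $a_i>0$. Adding $\frac1{2\nu}\ln(a_1/a_2)$ to $t$ makes the two factors equal.
- If $P^{(t)}=-\nu^2<0$, the existence of isothermal coordinates [15] gives $\vartheta=\operatorname{Re}(a\,e^{i\nu t}dZ)$, with complex functions $a,Z$ of $A,B$. Adding $(\arg a)/\nu$ to $t$ makes $a$ real.
- If $P^{(t)}=0$, write $\theta_2=a\,dB$, and choose $A$ by a quadrature so that $\theta_1=a\,(dA+c\,dB)$. Then $\vartheta=a\,(dA+(t+c)\,dB)$, and we add $c$ to $t$.

Finally, if $\Omega\equiv0$ or $J\equiv0$, then $M^{(t)}=0$. The construction then leads to $u_{t\bar t}=0$ or $u_{t\bar t}=\pm u$ on a regular mesh. Conversely, for a scheme (3) with coefficients independent of $t$, the function $\Omega^{(t)}$ is constant and $M^{(t)}=0$. Hence $D\Omega+2M\Omega\equiv0$. ∎

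If a scheme admits a group that is transitive on the space $(x,y,y')$, then $\Omega\equiv0$ or $J$ is constant. So every consistent invariant scheme for (i)–(iv) can be mapped to (3) with a contact limit. The same holds for the other real forms of these equations, including the one with symmetry algebra $so(3)$.

For instance, the mesh used in [1] for $y''=y^{-3}$ has $M=2p/y$. Then $\Omega=-4y^{-4}$ and $J=0$. That scheme can therefore be mapped to $u_{t\bar t}+u=0$ with a true contact limit.

## 6 Example 3: ODE with a 1-dimensional symmetry group

Consider Newton's equation $y''=f(y)$, which admits $\partial_x$. Take any consistent scheme with $M=0$, for example one on the uniform mesh. By Theorem 3 it is always linearizable. We ask when the limit can be contact.

Here $\Omega=f'$. Where $f'f''\ne0$, formulas (10) give
$$J=\frac{f''p}{|f'|^{3/2}},\qquad J_1=\delta\Big(\frac{f'f'''}{f''^2}-\frac32\Big)J^2+\frac{ff''}{f'^2},\qquad\delta=\operatorname{sign}f'.$$
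The functions $y$ and $J$ are independent. So the necessary condition $dJ\wedge dJ_1=0$ forces $ff''/f'^2$ to be constant. Then $f/f'$ is an affine function of $y$, and
$$f=c\,|y-y_0|^n\qquad\text{or}\qquad f=c\,e^{ky}.\tag{15}$$

Conversely, these equations have the second operators $(n-1)x\partial_x-2(y-y_0)\partial_y$ and $kx\partial_x-2\partial_y$. Both preserve the uniform mesh, and at generic points property 2 of Theorem 4 holds.

Thus, for nonlinear $f$, *the scheme has a linearization with a contact limit at generic points if and only if $f$ is of the form (15).* In particular, no scheme on a uniform mesh for the pendulum has one. So one symmetry does not suffice in Theorem 1, even if any transformation with a contact limit is allowed and the mesh is only required to be independent of $u$. Indeed, the limit of such a linear scheme would still satisfy (A) and (B).

## 7 Concluding remarks

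The linearization found in [1] for five equations exists for every second-order ODE and every consistent three-point scheme. Symmetry is not needed for its existence, but it plays two other roles. Two point symmetries make the transformation explicit, as in Theorems 1 and 2. Two contact symmetries of the ODE and its mesh parameters, transitive on solutions, are exactly what is needed for a contact limit.

The criterion of Theorem 4 depends on the scheme only through the functions $f$ and $M$. It is checked by differentiation and linear algebra. It also shows that the mesh equation, although it becomes an identity as $h\to0$, leaves an invariant structure on the solutions of the ODE.

Theorems 3 and 4 are local existence results in the smooth category and do not give closed formulas. The example at the end of Section 4 shows that Theorem 3 fails in the analytic category. We have not characterized the schemes that admit an analytic linearization.

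## References

1. Dorodnitsyn V., On the linearization of second-order differential and difference equations, *SIGMA* 2 (2006), 065, nlin/0608038.
2. Dorodnitsyn V., Kozlov R., Winternitz P., Lie group classification of second-order ordinary difference equations, *J. Math. Phys.* 41 (2000), 480–504.
3. Dorodnitsyn V., Kozlov R., Winternitz P., Continuous symmetries of Lagrangians and exact solutions of discrete equations, *J. Math. Phys.* 45 (2004), 336–359.
4. Lie S., Klassifikation und Integration von gewöhnlichen Differentialgleichungen zwischen $x,y$, die eine Gruppe von Transformationen gestatten, *Math. Ann.* 32 (1888), 213–281.
5. Olver P.J., *Equivalence, Invariants, and Symmetry*, Cambridge University Press, 1995.
6. Chandrasekar V.K., Senthilvelan M., Lakshmanan M., A systematic method of finding linearizing transformations for nonlinear ordinary differential equations: I. Scalar case, arXiv:1008.3233.
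7. Levi D., Thomova Z., Winternitz P., Are there contact transformations for discrete equations?, arXiv:1102.2949.
8. Levi D., Scimiterna C., Thomova Z., Winternitz P., Contact transformations for difference schemes, arXiv:1110.3409.
9. Mansfield E.L., Marí Beffa G., Wang J.P., Discrete moving frames and discrete integrable systems, arXiv:1212.5299.
10. Marvizi S., Melrose R., Spectral invariants of convex planar regions, *J. Differential Geom.* 17 (1982), 475–502.
11. Glutsyuk A., On infinitely many foliations by caustics in strictly convex open billiards, arXiv:2104.01362.
12. Szekeres G., Fractional iteration of entire and rational functions, *J. Austral. Math. Soc.* 4 (1964), 129–142.
13. Baker I.N., Fractional iteration near a fixpoint of multiplier 1, *J. Austral. Math. Soc.* 4 (1964), 143–148.
14. Blaschke W., Bol G., *Geometrie der Gewebe*, Springer, 1938.
15. Chern S.-S., An elementary proof of the existence of isothermal parameters on a surface, *Proc. Amer. Math. Soc.* 6 (1955), 771–782.
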